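\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ut}{\tilde u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz stability of energy-critical NLS]{The threshold dimension for Lipschitz stability of energy-critical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions $n\ge7$ the derivative of the energy-critical nonlinearity is only H\"older continuous, of order $\frac4{n-2}$. We prove that solutions of the Schr\"odinger equation on $\R^n$ nevertheless depend on the data and the forcing in a Lipschitz manner, in the energy norm, when $n=7,8$. We also prove that Lipschitz dependence fails for every $n\ge9$, confirming an expectation of Tao and Visan. The optimal H\"older exponent is $\frac67$ for $n=9$, and lies between $\frac4{n-4}$ and $\frac6{n-2}$ for $n\ge10$. The proof combines exotic Strichartz estimates with estimates in which a spatial variable plays the role of time.
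\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{nls}
iu_t+\Delta u=f(u),\qquad u(t_0)=u_0\in\dot H^1(\R^n),
\end{equation}
in dimensions $n\ge7$. Throughout,
$$p:=\tfrac4{n-2}<1,\qquad \alpha:=\tfrac{3p}2=\tfrac6{n-2}.$$
The nonlinearity $f:\C\to\C$ is $C^1$ as a map on $\R^2$, and its real derivative $f'$ obeys
\begin{equation}\label{f}
f(0)=0,\qquad f'(0)=0,\qquad |f'(z)-f'(z')|\lesssim|z-z'|^p.
\end{equation}
These are the hypotheses of Tao and Visan \cite{TV}. The model cases are $f(z)=\pm|z|^pz$. Solutions are understood in the Duhamel sense. We write $\|\cdot\|_{q,r}$ for the norm of $L^q_tL^r_x(I\times\R^n)$ and, as in \cite{TV}, we set
$$\|u\|_{\dot W}:=\|\nabla u\|_{q_*,r_*},\qquad \|F\|_{\dot N^1}:=\|\nabla F\|_{2,\frac{2n}{n+2}},$$
where $q_*:=\frac{2(n+2)}{n-2}$ and $\frac1{r_*}:=\frac1{q_*}+\frac1n$.

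Local solutions to \eqref{nls} were constructed by Cazenave and Weissler \cite{CW}. The stability problem is to compare $u$ with an approximate solution,
\begin{equation}\label{approx}
i\ut_t+\Delta\ut=f(\ut)+e,\qquad \|\ut\|_{L^\infty_t\dot H^1_x}\le E,\qquad\|\ut\|_{q_*,q_*}\le M,
\end{equation}
when $e$ and $u_0-\ut(t_0)$ have size $\eps$. For $3\le n\le6$ the difference $u-\ut$ is $O(\eps)$; see \cite{TV,CFH}. For $n\ge7$, Tao and Visan obtained the bound $\eps^{7/(n-2)^2}$ by iterating in exotic Strichartz spaces, a technique also used by Nakanishi \cite{Na}; see also \cite[\S3.4]{KV}. They suggested that the exponent might be raised to $\frac4{n-2}$. They also expected Lipschitz dependence to fail in sufficiently high dimensions, but left this open.

When the data are $\eps$-close in $\dot H^1$, the argument of \cite{TV} does give $\eps^{4/(n-2)}$, and we know of no better bound in any dimension $n\ge7$. On the torus there is none: Kwak and Kwon \cite{KK} proved that for $n\ge7$ the periodic flow is not H\"older continuous of any order above $\frac4{n-2}$.

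Here is a heuristic reason why $\R^n$ is different. Put $v=u-\ut$. The troublesome term in the equation for $\nabla v$ is $(f'(u)-f'(\ut))\nabla u$. Suppose that $v$ has frequency one and size $\eps$, while $u$ has frequency $N\gg1$ and unit energy. Since $u$ moves with speed about $N$, an interaction of unit duration requires both waves to be spread along an $N\times1\times\dots\times1$ tube. Their amplitudes are then $\eps N^{-1/2}$ and $N^{-3/2}$, and the effect on $\|v\|_{\dot H^1}$ is
$$\min\bigl(\eps N^{1-\alpha},\ \eps^pN^{-p/2}\bigr).$$
The maximum over $N$ is $\eps^{\min(1,\alpha)}$, and $\alpha\ge1$ exactly when $n\le8$. Our first theorem proves this bound for $n\le9$, and goes beyond $\frac4{n-2}$ in every dimension.

\begin{theorem}[Long-time perturbations]\label{main}
Let
$$\theta_7=\theta_8=1,\qquad\theta_9=\tfrac67,\qquad\theta_n=\tfrac4{n-4}\quad(n\ge10).$$
Let $I\ni t_0$ be a compact interval and let $\ut$ satisfy \eqref{approx} on $I\times\R^n$. There is $\eps_1=\eps_1(E,M)>0$ such that if
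$$\|u_0-\ut(t_0)\|_{\dot H^1}+\|e\|_{\dot N^1}\le\eps\le\eps_1,$$
then the solution $u$ of \eqref{nls} exists on $I$, and
$$\|\nabla(u-\ut)\|_{q,r}\le C(E,M,q)\,\eps^{\theta_n}$$
for every admissible pair $(q,r)$ with $q>2$. In particular this bounds $u-\ut$ in $L^\infty_t\dot H^1_x$ and in $\dot W$.
\end{theorem}

The constants do not depend on $I$, so near a scattering solution the maps from initial data to scattering data have the same modulus of continuity. The second theorem shows that the tube interaction really occurs.

\begin{theorem}[Sharpness]\label{sharp}
Let $n\ge7$, $f(z)=\pm|z|^pz$ and $T,\delta>0$. There are $c>0$ and a sequence of pairs of Schwartz data $u_0,\ut_0$, of $H^1$ norm at most $\delta$, with $0<\|u_0-\ut_0\|_{H^1}\to0$, whose solutions exist on $[0,T]$ and satisfy
$$\sup_{0\le t\le T}\|u(t)-\ut(t)\|_{\dot H^1}\ge c\,\|u_0-\ut_0\|_{H^1}^{6/(n-2)}.$$
\end{theorem}

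Together with the low-dimensional theory, these results show that \emph{the energy-critical flow on $\R^n$ is Lipschitz on small balls of the energy space if and only if $n\le8$}. They also show that $\theta_n$ is optimal for $n\le9$. For $n\ge10$ we do not determine the optimal exponent; we only place it in $[\frac4{n-4},\frac6{n-2}]$. Nor does Theorem \ref{main} cover the endpoint $q=2$.

Tao and Visan also allow $u_0-\ut(t_0)$ to have large energy, provided that its free evolution is small. Under exactly their hypotheses we obtain the suggested exponent for $n\le9$, and an exponent of order $1/n$, rather than $1/n^2$, in general.

\begin{theorem}[Weakly small perturbations]\label{weak}
Let $\ut$ satisfy \eqref{approx}, let $\|u_0-\ut(t_0)\|_{\dot H^1}\le E'$, and put $\ell=e^{i(t-t_0)\Delta}(u_0-\ut(t_0))$. Suppose that
$$\Bigl(\sum_N\|P_N\ell\|_{\dot W}^2\Bigr)^{1/2}+\|e\|_{\dot N^1}\le\eps\le\eps_1(E,E',M).$$
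Let $\theta=\frac4{n-2}$ if $7\le n\le9$, and let $\theta<\frac{2(n+6)}{(n-2)^2}$ if $n\ge10$. Then
$$\|u-\ut\|_{\dot W}+\|u-\ut-\ell\|_{\dot S^1}+\|f(u)-f(\ut)\|_{\dot N^1}\le C(E,E',M,\theta)\,\eps^\theta.$$
\end{theorem}

Section \ref{s:exotic} gives Lipschitz bounds in a family of exotic spaces, following \cite{TV}. Section \ref{s:lateral} transfers them to a norm $\cL$ of the type $L^2_{x_1}L^b_{x'}L^6_t$, and shows that $\cL$ controls the troublesome term. Such ``lateral'' norms come from the local smoothing theory \cite{KPV} and from work on Schr\"odinger maps \cite{IK,BIKT}. The gain $N^{-p/2}$ that they provide agrees with the one in Candy's bilinear restriction estimates \cite{Ca}, which we do not use. The three theorems are proved in Sections \ref{s:long}, \ref{s:sharp} and \ref{s:weak}.

\subsection*{Notation}
By time translation and reversal we take $t_0=\inf I=0$. We write
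$$DF(t):=\int_0^te^{i(t-s)\Delta}F(s)\,ds,\qquad 2^*:=\tfrac{2n}{n-2},\qquad q_0:=\tfrac{2(n+2)}n.$$
The Littlewood--Paley projection $P_N$ has kernel $K_N(h)=N^nK(Nh)$, and $\tilde P_N$ is a fattened projection with $\tilde P_NP_N=P_N$. With $\delta_hg(x):=g(x-h)-g(x)$ we have $P_Ng=\int K_N(h)\delta_hg\,dh$.

A pair $(q,r)$ is admissible if $q\ge2$ and $\frac2q+\frac nr=\frac n2$. The norm $\|u\|_{\dot S^1}$ is the supremum of $(\sum_NN^2\|P_Nu\|_{q,r}^2)^{1/2}$ over such pairs. We use the Strichartz estimates \cite{KT} freely, in particular $\|e^{it\Delta}\phi+DF\|_{\dot S^1}\lesssim\|\phi\|_{\dot H^1}+\|F\|_{\dot N^1}$. By Minkowski's inequality,
\begin{equation}\label{mink}
\Bigl(\sum_N\|g_N\|_{q,r}^2\Bigr)^{1/2}\le\Bigl\|\sum_N|g_N|\Bigr\|_{q,r}\qquad(1\le q,r\le2).
\end{equation}

For $0<\kappa\le\frac12$ let $L(\kappa):=L^{1/\kappa}_tL^r_x$ with $\frac nr=\frac n2-1-2\kappa$. H\"older's inequality gives
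\begin{equation}\label{holder}
\bigl\||g_1|^pg_2\bigr\|_{2,\frac{2n}{n+2}}\le\|g_1\|_{L(\kappa)}^p\|g_2\|_{q,r},\qquad\tfrac1q=\tfrac12-p\kappa,\quad(q,r)\text{ admissible}.
\end{equation}
For $\kappa=1/q_*$ we have $L(\kappa)=L^{q_*}_{t,x}\supset\dot W$ and $(q,r)=(q_*,r_*)$.

Let $\cM$ be the Hardy--Littlewood maximal operator in $x$, and put
$$g^*:=(\cM|g|^{1+p})^{\frac1{1+p}},\qquad\Omega_Ng:=\Bigl(\int|K_N(h)|\,|\delta_hg|^{1+p}\,dh\Bigr)^{\frac1{1+p}}.$$
The map $g\mapsto g^*$ is bounded on $L^r_x$ for $r\ge2$. Since $|\delta_hg(x)|\le|h|\int_0^1|\nabla g(x-sh)|\,ds$, we have
$$|P_Ng|\lesssim\Omega_Ng\lesssim\min\bigl(g^*,N^{-1}(\nabla g)^*\bigr).$$
Summing two geometric series, as in Hedberg \cite{He}, gives
\begin{equation}\label{hed}
\sum_NN^s(\Omega_Ng)^a\lesssim(g^*)^{a-s}\bigl((\nabla g)^*\bigr)^s\qquad(0<s<a).
\end{equation}

Finally, we take from \cite[Theorem 1.4]{TV} the following fact. Under the hypotheses of Theorem \ref{main} or Theorem \ref{weak}, the solution $u$ exists on $I$ and
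\begin{equation}\label{apriori}
\|u\|_{\dot S^1}+\|\ut\|_{\dot S^1}\le C_0,
\end{equation}
where $C_0$ depends only on $E,M$ (and $E'$). The symbol $\lesssim_{C_0}$ allows dependence on $C_0$. Given \eqref{apriori} and a small $\eta_0>0$, we can split $I$ into $O_{C_0,\eta_0}(1)$ consecutive intervals $I_k=[t_k,t_{k+1}]$ with
\begin{equation}\label{split}
\|u\|_{\dot W(I_k)}+\|\ut\|_{\dot W(I_k)}\le\eta_0.
\end{equation}

\section{Lipschitz bounds in exotic spaces}\label{s:exotic}

For $0<\kappa\le\frac12$ and $0\le\sigma\le1$, define $X(\kappa,\sigma)$ and $Y(\kappa,\sigma)$ by the norm
$$\Bigl(\sum_NN^{2\sigma}\|P_Ng\|_{1/\kappa,r}^2\Bigr)^{1/2},\qquad\frac nr=\begin{cases}\frac n2-1+\sigma-2\kappa&\text{for }X,\\[2pt] \frac n2+1+\sigma-2\kappa&\text{for }Y.\end{cases}$$
These spaces scale like $\dot S^1$ and $\dot N^1$ respectively. By Bernstein's inequality they grow as $\sigma$ decreases. Together with the Littlewood--Paley inequality, this gives
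\begin{equation}\label{emb}
\dot S^1\subset X(\kappa,\sigma)\subset L(\kappa),\qquad\dot N^1\subset Y(\tfrac12,\sigma).
\end{equation}

\begin{lemma}[Exotic Strichartz estimate]\label{exotic}
If $0<\kappa'<\kappa\le\frac12$, $\kappa'\le\frac12-\frac1n$ and $\kappa<\sigma\le2\kappa$, then $\|DF\|_{X(\kappa',\sigma)}\lesssim\|F\|_{Y(\kappa,\sigma)}$.
\end{lemma}

\begin{proof}
Foschi \cite[Theorem 1.4]{Fo} (see also \cite{Vi}) proved $\|DF\|_{q,r}\lesssim\|F\|_{\tilde q',\tilde r'}$ for $1\le q,\tilde q<\infty$ under the following conditions, in which $\lambda=n(\frac12-\frac1r)$ and $\tilde\lambda=n(\frac12-\frac1{\tilde r})$:
$$\tfrac1q<\lambda,\quad\tfrac1{\tilde q}<\tilde\lambda,\quad\tfrac1q+\tfrac1{\tilde q}=\tfrac{\lambda+\tilde\lambda}2<1,\quad\tfrac{n-2}n\le\tfrac r{\tilde r}\le\tfrac n{n-2}.$$
In our case $\frac1q=\kappa'$, $\frac1{\tilde q}=1-\kappa$, $\lambda=1-\sigma+2\kappa'$ and $\tilde\lambda=1+\sigma-2\kappa\le1$. The first three conditions are immediate. The last is equivalent to $\tilde\lambda-\frac{n-2}n\lambda\le1$ and $\lambda-\frac{n-2}n\tilde\lambda\le1$. These hold because $\tilde\lambda\le1$ and $\lambda-\tilde\lambda<2\kappa'\le1-\frac2n$. Now apply the estimate to each $P_NF$ and sum.
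\end{proof}

The next lemma separates the variation of $u$ from that of $u-\ut$.

\begin{lemma}[Differences of the nonlinearity]\label{diff}
For any functions $u,\ut$, put $v=u-\ut$ and $F=f(u)-f(\ut)$. Then $\delta_hF=B_h+C_h$, where
\begin{align}
|B_h|&\lesssim|v|^a|\delta_hu|^{1+p-a}\qquad\text{for all }p\le a\le1,\label{B1}\\
|B_h-(f'(u)-f'(\ut))\delta_hu|&\lesssim|\delta_hu|\min(|v|,|\delta_hu|)^p,\label{B2}\\
|C_h-f'(\ut)\delta_hv|&\lesssim(|\delta_hu|+|\delta_h\ut|)^p|\delta_hv|.\label{C1}
\end{align}
\end{lemma}

\begin{proof}
Put $d=\delta_hu$ and
$$B_h=f(u+d)-f(\ut+d)-f(u)+f(\ut),\qquad C_h=f(\ut+d)-f(\ut+\delta_h\ut).$$
Then
$$B_h=\int_0^1[f'(\ut+sv+d)-f'(\ut+sv)]v\,ds=\int_0^1[f'(u+sd)-f'(\ut+sd)]d\,ds.$$
By \eqref{f}, this gives \eqref{B2} and the cases $a=1$ and $a=p$ of \eqref{B1}. The other cases are geometric means of these two. Since $d-\delta_h\ut=\delta_hv$, the fundamental theorem of calculus also gives \eqref{C1}.
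\end{proof}

The following proposition is the iteration of \cite[\S3]{TV}, carried out for a wider range of exponents.

\begin{proposition}\label{lip}
Suppose that
\begin{equation}\label{range}
\tfrac2{n+2}<\kappa\le\tfrac12,\qquad\kappa<\sigma\le2\kappa,\qquad\sigma<p,
\end{equation}
and put $X=X(\kappa-\frac2{n+2},\sigma)$, $Y=Y(\kappa,\sigma)$. Let $u,\ut$ be any functions obeying \eqref{apriori}, and let $v,F$ be as in Lemma \ref{diff}. If $v=g-iDF$, then
$$\|v\|_X+\|F\|_Y\lesssim_{C_0}\|g\|_X.$$
\end{proposition}

\begin{proof}
Let $(q,r)$ and $(q_1,r_1)$ be the Lebesgue exponents of $X$ and $Y$. Then $\frac1{q_1}-\frac1q=\frac1{r_1}-\frac1r=\frac p{q_*}$. Put $\rho=\|u\|_{\dot W}+\|\ut\|_{\dot W}$ and $v_{N'}=P_{N'}v$. By Lemma \ref{diff},
$$|\delta_hF|\lesssim(|\ut|+|\delta_hu|+|\delta_h\ut|)^p|\delta_hv|+|\delta_hu|^p|v|.$$
The first term has $L^{q_1}_tL^{r_1}_x$ norm $\lesssim\rho^p\sum_{N'}\min(1,N'|h|)\|v_{N'}\|_{q,r}$. For the second, H\"older's inequality gives both
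$$\bigl\||\delta_hu|^pv_{N'}\bigr\|_{q_1,r_1}\lesssim\rho^p\|v_{N'}\|_{q,r}$$
and, with $\frac1{\hat r}=\frac1r-\frac pn>0$ and Bernstein's inequality,
$$\bigl\||\delta_hu|^pv_{N'}\bigr\|_{q_1,r_1}\le\|\delta_hu\|_{q_*,r_*}^p\|v_{N'}\|_{q,\hat r}\lesssim\rho^p(N'|h|)^p\|v_{N'}\|_{q,r}.$$
Integrating against $K_N(h)$, we find
$$\|P_NF\|_{q_1,r_1}\lesssim\rho^p\sum_{N'}\min(1,N'/N)^p\|v_{N'}\|_{q,r}.$$
As $0<\sigma<p$, Schur's test gives $\|F\|_Y\lesssim\rho^p\|v\|_X$, and the same holds on any subinterval.

On the intervals \eqref{split}, Lemma \ref{exotic} therefore yields
$$\|F\|_{Y(I_k)}\lesssim\eta_0^p\Bigl(\|g\|_X+\sum_{l\le k}\|F\|_{Y(I_l)}\Bigr).$$
The norms of $F$ are finite by \eqref{emb}. For small $\eta_0$ we absorb the term $l=k$ and induct on $k$ to bound $\|F\|_Y$. Lemma \ref{exotic} then bounds $\|v\|_X$.
\end{proof}

\section{Lateral estimates}\label{s:lateral}

Given a unit vector $\nu$, write $x=(x_1,x')$ with $x_1=x\cdot\nu$, and let $L_\nu^{a,b,c}:=L^a_{x_1}L^b_{x'}L^c_t$. If the time intervals $J_k$ are disjoint and $a,b,c\ge2$, Minkowski's inequality gives
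\begin{equation}\label{disj}
\Bigl\|\sum_k1_{J_k}g_k\Bigr\|_{L_\nu^{a,b,c}}\le\Bigl(\sum_k\|g_k\|_{L_\nu^{a,b,c}}^2\Bigr)^{1/2}.
\end{equation}

Fix a small $c_n>0$ and a finite decomposition $1=\sum_jQ_j$ into Fourier multipliers. Their symbols are to be homogeneous of degree zero, smooth on the unit sphere, and supported there in caps of radius $c_n$. Call $\nu$ \emph{transverse to $j$} if $|\nu\cdot\xi|\ge c_n|\xi|$ on the support of the $j$th symbol. For each $j$, the remaining directions have measure $O(c_n)$. Hence any four indices have a common transverse direction.

Put $b_0:=\frac{2(n-1)}{n-3}$ and $b:=\frac{6(n-1)}{3n-11}$, so that $2^*<b<6$. Define
$$\|g\|_{\cE}:=\sup_{j,\nu}\|Q_jg\|_{L_\nu^{2,b_0,2}},\qquad\|g\|_{\cL}:=\sup_{j,\nu}\|Q_jg\|_{L_\nu^{2,b,6}},$$
where $\nu$ is transverse to $j$. These norms scale like $L^2$ and $\dot H^1$ respectively.

\begin{lemma}[Free waves]\label{free}
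Let $\nu$ be transverse to $j$, and let $w=e^{it\Delta}Q_j\phi$. Then
\begin{align}
\bigl\||\nabla|^{1/2}w\bigr\|_{L_\nu^{\infty,2,2}}+\|w\|_{L_\nu^{2,b_0,2}}&\lesssim\|\phi\|_2,\label{lat1}\\
\|\tilde P_1w\|_{L_\nu^{2,b_1,c_1}}&\lesssim\|\phi\|_2\qquad(b_1,c_1\ge2^*).\label{lat2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\xi_1\ge c_n|\xi|$ on the Fourier support. The substitution $\tau=|\xi|^2$ gives
$$w=\iint e^{-it\tau+ix'\cdot\xi'}e^{ix_1\sqrt{\tau-|\xi'|^2}}\,\psi(\tau,\xi')\,d\xi'd\tau,\qquad\iint\tau^{1/2}|\psi|^2\,d\xi'd\tau\lesssim\|\phi\|_2^2.$$
Plancherel's theorem in $(t,x')$ gives the first bound in \eqref{lat1}.

Next fix $\tau=1$. The phase $\sqrt{1-|\xi'|^2}$ is smooth, with nondegenerate Hessian, near the support of $\psi$. After a smooth cutoff, the evolution in $x_1$ is bounded on $L^2_{x'}$, and by stationary phase it maps $L^1_{x'}$ to $L^\infty_{x'}$ with norm $O(|x_1|^{-(n-1)/2})$. By the endpoint theorem of Keel and Tao \cite{KT}, it maps $L^2_{x'}$ to $L^2_{x_1}L^{b_0}_{x'}$. For general $\tau$, scaling gives the norm $O(\tau^{1/4})$. Plancherel's theorem in $t$ and Minkowski's inequality now give the second bound in \eqref{lat1}.

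At unit frequency, the Hessian of the phase in all $n$ variables $(\tau,\xi')$ is nondegenerate, since the paraboloid has nonzero curvature. The same theorem then gives \eqref{lat2} for $b_1=c_1=2^*$. The other cases follow from Bernstein's inequality in $(x',t)$.
\end{proof}

We use the following fact \cite[Corollary 2.6]{HHK}. Let $1\le m<m_1<\infty$, and let $\phi:I\to L^2$ be continuous, with $\phi(0)=0$ and finite $m$-variation $\|\phi\|_{V^m}$. Then $\phi=\sum_lc_la_l$, where $\sum|c_l|\lesssim\|\phi\|_{V^m}$ and each $a_l$ is a step function $\sum_k1_{J_k}\phi_k$ with $\sum_k\|\phi_k\|_2^{m_1}\le1$.

Apply this to $\phi(t)=\int_0^te^{-is\Delta}G(s)\,ds$. The dual Strichartz estimate gives $\|\phi\|_{V^{q_0'}}\lesssim\|G\|_{q_0',q_0'}$. Taking $(m,m_1)=(q_0',2)$ and using \eqref{disj} and \eqref{lat1}, we get
\begin{equation}\label{tr1}
\|DG\|_{\cE}\lesssim\|G\|_{q_0',q_0'}.
\end{equation}
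Taking $(m,m_1)=(2,q)$, we get
\begin{equation}\label{tr2}
\|DG\|_{q,r}\lesssim\|\phi\|_{V^2}\qquad\text{for admissible $(q,r)$ with $q>2$},
\end{equation}
the case $q=\infty$ being trivial.

The next lemma links the exotic and lateral norms. Put
$$\sigma_*:=\max\Bigl(\frac n{2(n-1)},\ \frac{2(n-3)}{3(n-1)}\Bigr)\in\bigl(\tfrac12,\tfrac23\bigr).$$

\begin{lemma}[Inhomogeneous lateral estimate]\label{inhom}
If $\sigma_*<\sigma\le1$, then
$$\|e^{it\Delta}\phi\|_{\cL}\lesssim\|\phi\|_{\dot H^1},\qquad\|DF\|_{\cL}\lesssim\|F\|_{Y(1/2,\sigma)}.$$
\end{lemma}

\begin{proof}
Fix $j$ and a transverse $\nu$, and put $Z=L_\nu^{2,b,6}$. The Littlewood--Paley inequality holds in mixed norms \cite{Li}, and all three exponents are at least $2$. So $\|g\|_Z^2\lesssim\sum_N\|P_Ng\|_Z^2$, and by scaling we need only consider frequency one. The first estimate is then \eqref{lat2}. For the second we must show that
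$$\|DQ_j\tilde P_1G\|_Z\lesssim\|G\|_{2,r},\qquad G=P_1F,\quad\tfrac nr=\tfrac n2+\sigma.$$
By stationary phase, the kernel $k$ of $e^{it\Delta}Q_j\tilde P_1$ obeys
\begin{equation}\label{ker}
|k(t,x)|\lesssim\langle t\rangle^{-n/2}\bigl\langle x/\langle t\rangle\bigr\rangle^{-2n}.
\end{equation}

We use a Whitney decomposition, as in \cite{Fo}. The set $\{s<t\}$ is the disjoint union of a subset of $\{0<t-s\le2\}$ and of squares $\{t\in J,\ s\in J'\}$. Here $J,J'$ are dyadic intervals of a common length $T\ge1$, at distance between $T$ and $2T$, and each interval occurs $O(1)$ times. By \eqref{ker} and the inequalities of Young and Bernstein, the first region contributes $O(\|G\|_{2,2})=O(\|G\|_{2,r})$.

For one of the squares, consider
$$AG(t)=1_J(t)\int_{J'}e^{i(t-s)\Delta}Q_j\tilde P_1G(s)\,ds.$$
Set
$$\vartheta=\min\Bigl(\frac{2\sigma}n,\ 1-\frac{2^*}b\Bigr),\qquad\lambda=\frac{\sigma-\vartheta n/2}{1-\vartheta}\in[0,1],\qquad\frac n{r_0}=\frac n2+\lambda.$$
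Note that $6(1-\vartheta)\ge b(1-\vartheta)\ge2^*$. So \eqref{lat2}, the dual Strichartz estimate and H\"older's inequality on $J'$ give
$$\|AG\|_{L_\nu^{2,\,b(1-\vartheta),\,6(1-\vartheta)}}\lesssim\Bigl\|\int_{J'}e^{-is\Delta}G\,ds\Bigr\|_2\lesssim T^{\frac{1-\lambda}2}\|G\|_{L^2_t(J';L^{r_0}_x)}.$$
On the other hand, \eqref{ker} and Minkowski's inequality give
$$\|AG\|_{L_\nu^{2,\infty,\infty}}\lesssim T^{\frac{1-n}2}\|G\|_{L^1_t(J';L^1_x)}\le T^{1-\frac n2}\|G\|_{L^2_t(J';L^1_x)}.$$
Interpolating \cite{BP}, with weight $\vartheta$ on the second bound, we obtain
$$\|AG\|_Z\lesssim T^{\frac12(1-\sigma-\frac{n-2}2\vartheta)}\|G\|_{L^2_t(J';L^r_x)}.$$
Since $1-\frac{2^*}b=\frac{2(n+3)}{3(n-1)(n-2)}$, the hypothesis $\sigma>\sigma_*$ says exactly that the power of $T$ is negative. We sum over the squares of a given size using \eqref{disj}, and then over $T$.
\end{proof}

We come to the main estimate. It involves no loss of derivatives, which is what allows us to treat the borderline dimension $n=8$. Put $\beta:=\min(1,\alpha)$.

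\begin{proposition}[Nonlinear estimate]\label{key}
Suppose that the functions $G_N\in L^2_tL^{2n/(n+2)}_x$ obey
$$|G_N|\le|v|^\beta\int|K_N(h)|\,|\delta_hu|^{1+p-\beta}\,dh.$$
Then for admissible $(q,r)$ with $q>2$,
$$\Bigl(\sum_NN^2\|D\tilde P_NG_N\|_{q,r}^2\Bigr)^{1/2}\lesssim\|v\|_{\cL}^\beta\,\|u\|_{\cL}^{\alpha-\beta}\,\|\nabla u\|_{\cE}^{1-p/2}.$$
\end{proposition}

\begin{proof}
By \eqref{tr2} and duality, it suffices to bound
$$\mathcal I:=\sum_NN\iint|G_N|\,|w_N|\,dt\,dx,\qquad w_N=\sum_k1_{J_{N,k}}e^{it\Delta}\tilde P_N\phi_{N,k}.$$
Here the intervals $J_{N,k}$ are disjoint for each $N$, and $\sum_{N,k}\|\phi_{N,k}\|_2^2\le1$. We have
$$|\delta_hu(x)|^{1+p-\beta}\le(|u(x)|+|u(x-h)|)^{\alpha-\beta}|\delta_hu(x)|^{1-p/2}.$$
Decompose $v$, $w_N$ and the two occurrences of $u$ on the right using the $Q_j$. This leaves finitely many terms, each involving four indices $j_1,\dots,j_4$. Fix one term, and a direction $\nu$ transverse to all four indices. Define functions of $x$ alone by
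$$V=\|Q_{j_1}v\|_{L^6_t},\quad U=\|Q_{j_2}u\|_{L^6_t},\quad\Gamma=\|Q_{j_3}\nabla u\|_{L^2_t},\quad W_N=\|Q_{j_4}w_N\|_{L^2_t}.$$

Since $\frac\alpha6+\frac{1-p/2}2+\frac12=1$, we may apply H\"older's inequality in $t$. We then use
$$\|\delta_hQ_{j_3}u(\cdot,x)\|_{L^2_t}\le|h|\int_0^1\Gamma(x-sh)\,ds$$
and H\"older's inequality in $h$, which applies because $1+p-\beta\le1$. Our term of $\mathcal I$ is thus bounded by a constant times
\begin{equation}\label{space}
\int_{\R^n}V^\beta(\cM U)^{\alpha-\beta}(\cM\Gamma)^{1-p/2}\sum_NN^{p/2}W_N\,dx.
\end{equation}

Put $S_0=(\sum W_N^2)^{1/2}$ and $S_1=(\sum NW_N^2)^{1/2}$. By \eqref{disj}, \eqref{lat1} and Minkowski's inequality,
$$\|S_0\|_{L^2_{x_1}L^{b_0}_{x'}}+\|S_1\|_{L^\infty_{x_1}L^2_{x'}}\lesssim1.$$
Because $0<p<1$, the sum over $N$ can be done pointwise:
$$\sum_NN^{p/2}W_N\le\sum_NN^{p/2}\min(S_0,N^{-1/2}S_1)\lesssim S_0^{1-p}S_1^p.$$

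Finally we apply H\"older's inequality to \eqref{space}. We place $V$ and $\cM U$ in $L^2_{x_1}L^b_{x'}$, $\cM\Gamma$ and $S_0$ in $L^2_{x_1}L^{b_0}_{x'}$, and $S_1$ in $L^\infty_{x_1}L^2_{x'}$. As $(1-\frac p2)+(1-p)=2-\alpha$, the conditions in $x_1$ and in $x'$ are
$$\frac\alpha2+\frac{2-\alpha}2=1,\qquad\frac\alpha b+\frac{2-\alpha}{b_0}+\frac p2=1.$$
The second follows from $\frac{n-1}{b_0}=\frac{n-3}2$, $\frac{n-1}b=\frac{n-3}2-\frac13$ and $(n-2)p=4$. The operator $\cM$ is bounded on these mixed spaces by the Fefferman--Stein inequality \cite{FS}, and the claim follows.
\end{proof}

\section{Long-time perturbations}\label{s:long}

We now prove Theorem \ref{main}. Assume its hypotheses, with $\eps\le1$, and put $v=u-\ut$ and $F=f(u)-f(\ut)$. Then
\begin{equation}\label{v}
v=g-iDF,\qquad g=e^{it\Delta}v(0)+iDe,\qquad\|g\|_{\dot S^1}+\|g\|_{\cL}\lesssim\eps,
\end{equation}
by the Strichartz estimates, \eqref{emb} and Lemma \ref{inhom}. The chain rule and \eqref{apriori} give $\|f(u)\|_{\dot N^1}+\|\nabla f(u)\|_{q_0',q_0'}\lesssim_{C_0}1$. Hence Lemma \ref{inhom}, \eqref{lat1} and \eqref{tr1} show that
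\begin{equation}\label{ulat}
\|u\|_{\cL}+\|\nabla u\|_{\cE}\lesssim_{C_0}1.
\end{equation}

The first step is to recover the full derivative from bounds that involve none.

\begin{proposition}\label{upgrade}
Let $v=v^0+v^1$ be any decomposition, and let $0<\kappa\le\frac12$ and $0<\eta<p$. Then for admissible $(q,r)$ with $q>2$,
$$\|\nabla v\|_{q,r}\lesssim_{C_0}\eps+\mathcal R,\qquad\mathcal R:=\|v^0\|_{\cL}^\beta+\|v^1\|_{L(\kappa)}^p+\|v^1\|_{L(\kappa)}^{p-\eta}.$$
\end{proposition}

\begin{proof}
By interpolation we may assume $q\le q_*$. Let
$$\|v\|_S^2:=\sum_NN^2\bigl(\|P_Nv\|_{\infty,2}^2+\|P_Nv\|_{q,r}^2\bigr).$$
This norm is finite. It controls $\|\nabla v\|_{q,r}$, $\|v\|_{\dot W}$ and $(\sum_N\|P_Nv\|_{\dot W}^2)^{1/2}$. With the notation of Lemma \ref{diff}, write
$$P_NF=R_N+1_\Sigma H_N+1_{\Sigma^c}H_N,\qquad R_N=\int K_NC_h\,dh,\quad H_N=\int K_NB_h\,dh,$$
where $\Sigma=\{(t,x):|v^1|\le|v^0|\}$. Within this proof, $\|\cdot\|_*$ denotes the norm of $L^2_tL^{2n/(n+2)}_x$.

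By \eqref{C1},
$$|R_N|\lesssim|\ut|^p|P_Nv|+(\Omega_Nu+\Omega_N\ut)^p\,\Omega_Nv.$$
From \eqref{hed} and \eqref{holder} we have $\|\sum_NN(\Omega_Nw)^{1+p}\|_*\lesssim\|w\|_{\dot W}^{1+p}$ for any $w$. So H\"older's inequality, \eqref{mink} and \eqref{holder} give, on each interval of \eqref{split},
\begin{equation}\label{R}
\Bigl(\sum_NN^2\|1_{I_k}R_N\|_*^2\Bigr)^{1/2}\lesssim\eta_0^p\|v\|_{S(I_k)}.
\end{equation}

On $\Sigma^c$ we have $|v|\le2|v^1|$. Thus \eqref{B2} gives
$$1_{\Sigma^c}|H_N|\lesssim|v^1|^p|P_Nu|+|v^1|^{p-\eta}(\Omega_Nu)^{1+\eta},$$
and $\sum_NN(\Omega_Nu)^{1+\eta}\lesssim(u^*)^\eta(\nabla u)^*$ by \eqref{hed}. Using \eqref{mink}, \eqref{holder}, \eqref{emb} and \eqref{apriori}, we conclude that
\begin{equation}\label{H}
\Bigl(\sum_NN^2\|1_{\Sigma^c}H_N\|_*^2\Bigr)^{1/2}\lesssim_{C_0}\mathcal R.
\end{equation}

On $\Sigma$ we have $|v|\le2|v^0|$. By \eqref{B1} with $a=\beta$, Proposition \ref{key} applies to a constant multiple of $1_{I_k}1_\Sigma H_N$, with $v^0$ in place of $v$. (The case $a=p$ of \eqref{B1} shows that $\|H_N\|_*<\infty$.) By \eqref{ulat}, the contribution of this term to $\|v\|_{S(I_k)}$ is $O_{C_0}(\mathcal R)$.

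Now write Duhamel's formula for $P_Nv$ from time $t_k$, using $P_NF=\tilde P_NP_NF$. Applying the Strichartz estimates to \eqref{R} and \eqref{H}, we obtain
$$\|v\|_{S(I_k)}\lesssim\|v(t_k)\|_{\dot H^1}+\eps+\eta_0^p\|v\|_{S(I_k)}+C(C_0)\mathcal R.$$
For small $\eta_0$ the third term is absorbed. The quantity $\mathcal R$ is measured on all of $I$ and does not change with $k$, so induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=7,8,9$]
In these dimensions $\sigma_*$ equals $\frac7{12},\frac47,\frac9{16}$, while $p$ equals $\frac45,\frac23,\frac47$. We may therefore choose $\sigma$ with $\sigma_*<\sigma<p$. The pair $(\frac12,\sigma)$ satisfies \eqref{range}. Proposition \ref{lip} and \eqref{v} give $\|F\|_{Y(1/2,\sigma)}\lesssim_{C_0}\eps$, and Lemma \ref{inhom} then gives $\|v\|_{\cL}\lesssim_{C_0}\eps$. Proposition \ref{upgrade} with $v^1=0$ yields the bound $\eps^\beta=\eps^{\theta_n}$.
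\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge10$]
Now $p\le\frac12$. Choose $\sigma_0\in(\sigma_*,\frac23)$ and then $\omega\in(\alpha,p/\sigma_0)$, so that $\omega<1$. For a small $\kappa_1>0$ put
$$(\kappa,\sigma)=\omega\,(\tfrac12,\sigma_0)+(1-\omega)(\kappa_1,2\kappa_1).$$
This pair satisfies \eqref{range}, because $\kappa>\frac\alpha2>\frac2{n+2}$ and $\omega\sigma_0<p$. Hence $\|F\|_{Y(\kappa,\sigma)}\lesssim_{C_0}\eps$ by Proposition \ref{lip}.

Let $A_0,A_1,A$ be the spaces $L^q_tL^r_x$ underlying $Y(\frac12,\sigma_0)$, $Y(\kappa_1,2\kappa_1)$ and $Y(\kappa,\sigma)$. Their reciprocal exponents are affine in $(\kappa,\sigma)$. So $A=[A_1,A_0]_\omega\subset(A_1,A_0)_{\omega,\infty}$; see \cite[Theorems 4.7.1 and 5.1.2]{BL}. Thus for any $s>0$ we can write $P_NF=F_N^0+F_N^1$ with
$$\|F_N^1\|_{A_1}+s\|F_N^0\|_{A_0}\lesssim s^\omega\|P_NF\|_A.$$
Take $s=\eps^{1/(3-\omega)}N^{\sigma_0-2\kappa_1}$ and put $F^i=\sum_N\tilde P_NF_N^i$. Then $F=F^0+F^1$, and
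$$\|F^0\|_{Y(1/2,\sigma_0)}\lesssim_{C_0}\eps^{\frac2{3-\omega}},\qquad\|F^1\|_{Y(\kappa_1,2\kappa_1)}\lesssim_{C_0}\eps^{\frac3{3-\omega}}.$$

Let $v^0=g-iDF^0$ and $v^1=-iDF^1$. Lemma \ref{inhom}, Lemma \ref{exotic} and \eqref{emb} give
$$\|v^0\|_{\cL}\lesssim_{C_0}\eps^{\frac2{3-\omega}},\qquad\|v^1\|_{L(\kappa_1/2)}\lesssim_{C_0}\eps^{\frac3{3-\omega}}.$$
Since $\beta=\frac{3p}2$, Proposition \ref{upgrade} yields the exponent $\frac{3(p-\eta)}{3-\omega}$. As $\omega>\alpha$, for small $\eta$ this exceeds $\frac{3p}{3-\alpha}=\frac4{n-4}$.
\end{proof}

\begin{remark}
The proof gives every exponent below $3p/(3-p/\sigma_*)$. For $n=10$ this number is $\frac57$, while the upper bound is $\frac34$. By Proposition \ref{upgrade}, the exponent $\frac6{n-2}$ holds in any dimension $n\ge10$ in which $\|v\|_{\cL}\lesssim\eps$. We do not expect the latter bound for very large $n$. Heuristically, the high frequencies generated in $v$ can refocus at many different times and act as new perturbations. We have not made this rigorous.
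\end{remark}

\section{Failure of Lipschitz dependence}\label{s:sharp}

This section proves Theorem \ref{sharp}. All limits are taken as $N\to\infty$, and constants may depend on $T$ and $\delta$.

Fix $\phi\ne0$ whose Fourier transform is smooth and supported in the unit ball. Write $y=(x_1/N,x')$ and set
$$\psi(x)=\phi(y),\qquad\mu=c_0N^{-3/2},\qquad\ut_0=\mu e^{iNx_1}\psi,\qquad u_0=\ut_0+\mu\psi.$$
If $c_0>0$ is small, both data have $H^1$ norm at most $\delta$. Moreover $\|u_0-\ut_0\|_{H^1}\sim N^{-1}$.

Let $\Phi_N(t)=e^{it(N^{-2}\partial_1^2+\Delta_{x'})}\phi$. This converges to $\Phi(t)=e^{it\Delta_{x'}}\phi$ in the Schwartz topology, uniformly on $[0,T]$. By Galilean invariance,
$$e^{it\Delta}\psi=\Phi_N(t,y),\qquad w:=e^{it\Delta}(e^{iNx_1}\psi)=e^{iN^2(y_1-t)}\Phi_N(t,y_1-2t,y').$$
The free evolutions of $u_0$ and $\ut_0$ are therefore $O(\mu)$ pointwise. Their $\dot W$ norms on $[0,T]$ are $O(\mu N^{1+1/r_*})=o(1)$, since $r_*>2$.

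By the standard local theory \cite[Theorem 1.1]{TV}, $u$ exists on $[0,T]$, with $\|u\|_{\dot W}=o(1)$ and $\|u\|_{q_0,q_0}\lesssim\|u_0\|_2$. Hence $z=u-e^{it\Delta}u_0$ obeys
$$\|z\|_{\infty,2}\lesssim\|u\|_{q_*,q_*}^p\|u\|_{q_0,q_0}=o(\mu N^{1/2}).$$
Since $\|w(t)\|_r\lesssim N^{1/r}$, it follows that
$$\int|f(u)-f(e^{it\Delta}u_0)|\,|w|\,dx\lesssim\mu^p\|z\|_2\|w\|_2+\|z\|_2^{1+p}\|w\|_{\frac2{1-p}}=o(\mu^{1+p}N),$$
uniformly on $[0,T]$. The same holds for $\ut$.

Put $v=u-\ut$. The functions $v(0)$ and $w(0)$ have disjoint Fourier supports. So Duhamel's formula and the homogeneity of $f$ give
$$i\langle v(t),w(t)\rangle=\mu^{1+p}\int_0^t\!\!\int\bigl[f(w+e^{is\Delta}\psi)-f(w)\bigr]\bar w\,dx\,ds+o(\mu^{1+p}N).$$
Change variables from $x$ to $y$. The integrand depends continuously and periodically on the fast phase $N^2(y_1-s)$, and decays rapidly in $y$. By the Riemann--Lebesgue lemma we may average over that phase:
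\begin{equation}\label{limit}
\frac{i\langle v(t),w(t)\rangle}{\mu^{1+p}N}\longrightarrow\int_0^t\!\!\int m\bigl(\Phi(s,y_1-2s,y'),\Phi(s,y)\bigr)\,dy\,ds,
\end{equation}
where
$$m(z_1,z_2)=\frac1{2\pi}\int_0^{2\pi}\bigl[f(e^{i\varphi}z_1+z_2)-f(e^{i\varphi}z_1)\bigr]\overline{e^{i\varphi}z_1}\,d\varphi.$$
Using $1+\cos\varphi=\frac12|1+e^{i\varphi}|^2$ and Jensen's inequality, we find
$$\pm m(\zeta,\zeta)=|\zeta|^{2+p}\Bigl(\frac1{4\pi}\int_0^{2\pi}|1+e^{i\varphi}|^{2+p}\,d\varphi-1\Bigr)\ge(2^{p/2}-1)|\zeta|^{2+p}.$$
The inner integral in \eqref{limit} is thus nonzero at $s=0$, and it is continuous in $s$. So the limit is nonzero for all small $t>0$.

Fix such a $t$. Since $\|w(t)\|_{\dot H^{-1}}\lesssim N^{-1/2}$, for large $N$ we obtain
$$\|v(t)\|_{\dot H^1}\gtrsim\mu^{1+p}N^{3/2}\sim N^{-\alpha}\sim\|u_0-\ut_0\|_{H^1}^\alpha.$$
This proves Theorem \ref{sharp}.\qed

\begin{remark}
We also have $\||\nabla|^{-1}w(t)\|_{r_*'}\lesssim N^{-1/r_*}$. By \eqref{limit} and Fatou's lemma, $\|v\|_{\dot W}\gtrsim N^{-\alpha-\frac{n-2}{n(n+2)}}$. Since $\alpha+\frac{n-2}{n(n+2)}<1$ for $n\ge9$, Lipschitz dependence fails in those dimensions even when the output is measured in $\dot W$.
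\end{remark}

\section{Weakly small perturbations}\label{s:weak}

It remains to prove Theorem \ref{weak}. We have \eqref{apriori} and $\|\ell\|_{\dot W}\lesssim\eps\le1$. In this section constants may depend on $E,E',M$.

Fix $a\in[p,1]$ with $a<\frac12+p$. We prove the theorem with $\theta=ap$. This suffices, since $a=1$ is allowed for $n\le9$, and $p(\frac12+p)=\frac{2(n+6)}{(n-2)^2}$.

We first estimate $G=f(u)-f(u-\ell)$. Lemma \ref{diff}, applied to the pair $u$, $u-\ell$, gives
$$|P_NG|\lesssim(u^*+\ell^*)^p\,\Omega_N\ell+|\ell|^a(\Omega_Nu)^{1+p-a}.$$
Choose $s$ with $\frac12<s<1+p-a$. By \eqref{hed},
$$\sum_NN^s|P_NG|\lesssim(u^*+\ell^*)^p(\ell^*)^{1-s}\bigl((\nabla\ell)^*\bigr)^s+|\ell|^a(u^*)^{1+p-a-s}\bigl((\nabla u)^*\bigr)^s.$$
Place the factors containing a gradient in $L^{q_*}_tL^{r_*}_x$, and the others in $L^{q_*}_{t,x}$. Since $q_*=2(1+p)$, each product lies in $L^2_tL^r_x$ with $\frac1r=\frac12+\frac sn$. By \eqref{mink},
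$$\|G\|_{Y(1/2,s)}\lesssim\eps^a.$$

Now take $(\kappa,\sigma)=(\frac p2,\frac{3p}5)$. This pair satisfies \eqref{range}, and $\sigma<\frac12<s$. Put $\kappa'=\kappa-\frac2{n+2}$. The function $v'=(u-\ell)-\ut$ solves
$$v'=g-iD\bigl(f(u-\ell)-f(\ut)\bigr),\qquad g=iDe-iDG.$$
Lemma \ref{exotic} bounds $DG$ in $X(\kappa',s)\subset X(\kappa',\sigma)$, so $\|g\|_{X(\kappa',\sigma)}\lesssim\eps^a$. Proposition \ref{lip}, applied to the pair $u-\ell$, $\ut$, and \eqref{emb} now give $\|v'\|_{L(\kappa')}\lesssim\eps^a$.

Finally, with $v=u-\ut=v'+\ell$ and $F=f(u)-f(\ut)$, the chain rule gives
$$|\nabla F|\lesssim|\ut|^p|\nabla v|+(|\ell|^p+|v'|^p)|\nabla u|.$$
By \eqref{holder} and the Strichartz estimates, on the intervals \eqref{split} we have
$$\|F\|_{\dot N^1(I_k)}\le C_n\eta_0^p\Bigl(\eps+\sum_{l\le k}\|F\|_{\dot N^1(I_l)}\Bigr)+O(\eps^{ap}),$$
where $C_n$ depends only on $n$ and $f$. For small $\eta_0$, induction on $k$ gives $\|F\|_{\dot N^1}\lesssim\eps^{ap}$. Since $v-\ell=-iD(F-e)$, the other two bounds follow from the Strichartz estimates.\qed

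\end{document}
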